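\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{A Sharp Isoperimetric Inequality for the Free Plate without Tension\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every sufficiently large dimension $d$, exactly which Poisson ratios $\sigma\in(-1/(d-1),1)$ make the ball maximize the first positive eigenvalue of the free plate without tension, among all bounded smooth domains of given volume. There is a threshold $\sigma_d=-1/(d-1)+2/d^2+O(d^{-3})$. For $\sigma\geq\sigma_d$, and so for every $\sigma\geq0$, the ball is the unique maximizer and a stability estimate holds. For $\sigma<\sigma_d$ it is beaten by a spherical shell. Weinberger's trial functions cannot be made orthogonal to the affine zero modes. We control the resulting loss by showing that any domain which competes with the ball has a concentration of measure property with dimension-free constants.
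\end{abstract}

\section{Introduction}
Szeg\H{o} \cite{Sz} and Weinberger \cite{We} proved that the ball has the highest fundamental tone among free membranes of given volume. This paper concerns the corresponding question for plates. Let $\Omega\subset\RR^d$ be a $C^\infty$ bounded domain, and let $\Omega^*$ be a ball of the same volume. The following theorem is due to Chasman \cite{C1} for $\alpha=0$, and to Chasman and Langford \cite{CL} in general.

\begin{thmA}
Let $\tau>0$ and $-\tau/R\leq\alpha\leq0$, where $R$ is the radius of $\Omega^*$. The second eigenvalue of the form $\int_\Omega(|D^2u|^2+\tau|Du|^2)\,dx+\alpha\int_{\partial\Omega}u^2\,dS$ is no larger than that of $\Omega^*$.
\end{thmA}

The tension $\tau$ is essential here. When $\tau=0$, the range of $\alpha$ shrinks to a point and both eigenvalues vanish. So Theorem A says nothing about the classical free plate of Chladni and Kirchhoff, on which no tension acts. With Poisson ratio $\sigma\in(-1/(d-1),1)$, that problem is
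\begin{equation}\label{eq:plate}
\begin{cases}
\Delta^2u=\Lambda u&\text{in }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial n^2}+\sigma\Delta u=0&\text{on }\partial\Omega,\\
\frac{\partial\Delta u}{\partial n}+(1-\sigma)\,\mathrm{div}_{\partial\Omega}[P_{\partial\Omega}((D^2u)n)]=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $P_{\partial\Omega}$ is the tangential projection. The zero modes are the affine functions, so
\[
0=\Lambda_1=\dots=\Lambda_{d+1}<\Lambda_{d+2}\leq\Lambda_{d+3}\leq\dots\to\infty.
\]
The fundamental tone is $\Lambda(\Omega;\sigma):=\Lambda_{d+2}$. Our main result settles when the ball maximizes it, provided the dimension is large. Let $\cA(\Omega)=\inf_y|\Omega\,\triangle\,(\Omega^*+y)|/|\Omega|$ be the Fraenkel asymmetry.

\begin{thm}\label{thm:main}
There are absolute constants $d_0$ and $c_0>0$ such that for every $d\geq d_0$ there is a number
\[
\sigma_d=-\frac1{d-1}+\frac2{d^2}+O(d^{-3})<0
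\]
with the following properties.
\begin{enumerate}
\item If $\sigma_d\leq\sigma<1$, then every $C^\infty$ bounded domain $\Omega\subset\RR^d$ satisfies
\[
\Big(1+\frac{c_0}{d}\cA(\Omega)^2\Big)\Lambda(\Omega;\sigma)\leq\Lambda(\Omega^*;\sigma).
\]
In particular $\Lambda(\Omega;\sigma)\leq\Lambda(\Omega^*;\sigma)$, with equality only for balls.
\item If $-1/(d-1)<\sigma<\sigma_d$, then $\Lambda(\Omega;\sigma)>\Lambda(\Omega^*;\sigma)$ for some spherical shell $\Omega$.
\end{enumerate}
\end{thm}

No convexity, symmetry or topological assumption is made on $\Omega$. The threshold $\sigma_d$ is the value at which the fundamental mode of the ball changes from radial to quadratic angular dependence. The failure near the lower endpoint also occurs in low dimensions.

\begin{thm}\label{thm:shell}
For every $d\geq3$ and every $\sigma>-1/(d-1)$ sufficiently close to $-1/(d-1)$, some spherical shell $\Omega$ satisfies $\Lambda(\Omega;\sigma)>\Lambda(\Omega^*;\sigma)$.
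\end{thm}

Taking $\sigma=0$ in Theorem \ref{thm:main} gives the second-order version of the Szeg\H{o}--Weinberger theorem.

\begin{cor}
Let $d\geq d_0$. Among $C^\infty$ bounded domains of given volume, balls and only balls have the smallest optimal constant $C(\Omega)$ in the inequality
\[
\inf_{L\ \mathrm{affine}}\|u-L\|_{L^2(\Omega)}\leq C(\Omega)\|D^2u\|_{L^2(\Omega)},\qquad u\in H^2(\Omega).
\]
\end{cor}

We have not computed $d_0$, and the value supplied by the proof is very large. In particular, we do not prove the isoperimetric inequality in the physical dimension $d=2$.

We now compare with earlier work. Theorem A follows the Robin membrane theorem of Freitas and Laugesen \cite{FL}. Chasman \cite{C2} treated certain nonzero Poisson ratios, Buoso and Provenzano \cite{BP} a biharmonic Steklov problem, and Buoso, Chasman and Provenzano \cite{BCP} stability. All these plate inequalities require $\tau>0$, so that the relevant modes of the ball have angular degree one. Results that allow $\tau=0$ include the non-sharp upper bounds of Brandolini, Chiacchio and Langford \cite{BCL}, and Buoso's theorem \cite{Bu} that balls are critical domains for symmetric functions of the eigenvalues. We know of no published theorem that identifies a global maximizer of the fundamental tone of \eqref{eq:plate}. For the clamped plate, by contrast, Rayleigh's conjecture was proved in dimensions two and three in \cite{Na,AB}, and recently in dimensions four and five in \cite{DSZ,Su}. Shells were used to disprove a conjectured Robin inequality by Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK}.

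Like Weinberger and Chasman, we extend the eigenfunctions of the ball and use them as trial functions. The obstacle is orthogonality. There are now $(d+2)(d-1)/2$ trial functions and $d+1$ zero modes, but only $d$ translations with which to adjust them. One must therefore subtract the affine projection, and near the ball the loss from doing so has the same order as the gain from mass transplantation.

We show that in high dimensions the gain wins for every competing domain. The main step is Lemma \ref{lem:twoset}. Two well separated parts of $\Omega$ would each carry too many low-energy functions to be approximated from a space of dimension $d+1$. That a spectral gap implies concentration goes back to Gromov and Milman \cite{GM}. For higher eigenvalues, one expects concentration only around several sets \cite{GH}. Here the volume constraint forces concentration around one set. Our use of plane waves recalls Kr\"oger's method \cite{Kr}.

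Section 2 fixes notation, Section 3 identifies the fundamental mode of the ball, and Section 4 constructs the trial functions. Section 5 proves the concentration estimates, and Section 6 the isoperimetric inequality. Section 7 treats shells.

\section{The Spectrum and Preliminary Facts}
Throughout, $\BB$ is the unit ball, and
\[
t=1-\sigma,\qquad r=|x|,\qquad s=|x|^2,\qquad\theta=x/r,\qquad d\nu=dx/|\BB|.
\]
Norms of matrices and tensors are Hilbert--Schmidt norms unless marked otherwise. In Sections 2--6, the letters $C,c$ and the constants implied by $O(\cdot)$ are absolute: they do not depend on $d$, $\sigma$ or $\Omega$. ``Large $d$'' means that $d$ exceeds an absolute constant.

The energy density of the plate is
\begin{equation}\label{eq:N}
N[u]=t|D^2u|^2+\sigma(\Delta u)^2=t\Big|D^2u-\frac{\Delta u}{d}I\Big|^2+\frac{1+(d-1)\sigma}{d}(\Delta u)^2.
\end{equation}
The form $\int_\Omega N[u]\,dx$ on $H^2(\Omega)$ has discrete spectrum and smooth eigenfunctions, which solve \eqref{eq:plate}; see \cite{C2}. Writing $\Lambda(\Omega)=\Lambda(\Omega;\sigma)$, the variational principle gives
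\begin{equation}\label{eq:var}
\Lambda(\Omega)\inf_{L\ \mathrm{affine}}\int_\Omega|u-L|^2\,d\nu\leq\int_\Omega N[u]\,d\nu,\qquad u\in H^2(\Omega).
\end{equation}
By summing over components, \eqref{eq:var} extends to functions with values in a separable Hilbert space. The product $\Lambda(\Omega)|\Omega|^{4/d}$ is invariant under dilations.

We use three standard facts about the uniform probability measure on $S^{d-1}$, whose integral we denote by $\langle\cdot\rangle$.
\begin{itemize}
\item[(S1)] If $p(x)=S(x,\dots,x)$, with $S$ a symmetric trace-free $k$-tensor, then
\[
\langle p^2\rangle=\frac{k!\,|S|^2}{d(d+2)\cdots(d+2k-2)}.
\]
\item[(S2)] If $p$ is a homogeneous polynomial of degree $k$, then $\langle p^4\rangle^{1/4}\leq3^{k/2}\langle p^2\rangle^{1/2}$. This follows from the same inequality for Gaussian measure \cite[Ch.~5]{Ja} by polar coordinates.
\item[(S3)] If $\langle p\rangle=0$ and $p$ has Lipschitz constant $M$, then $\langle e^{\lambda p}\rangle\leq e^{C\lambda^2M^2/d}$ for all real $\lambda$ \cite[Ch.~5]{Le}.
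\end{itemize}

\section{Identifying Low Eigenvalues of the Unit Ball}
On a ball or shell, \eqref{eq:plate} separates into modes $R(r)Y_\ell(\theta)$, where $Y_\ell$ is a spherical harmonic of degree $\ell$. On $\BB$, the radial part of a mode with positive eigenvalue is a combination of ultraspherical Bessel and modified Bessel functions of the first kind \cite{C2}. Let $\omega_\ell=\omega_\ell(\sigma)$ be the lowest positive eigenvalue of $\BB$ in degree $\ell$, and put $F_\ell=\ell(\ell+d-2)$.

\begin{lem}\label{lem:nonradial}
For $d\geq3$,
\[
\omega_1\geq\tfrac12t(d-1)d^2,\qquad\omega_2\leq2t(d+2)(d+4),\qquad\omega_\ell\geq t\,\frac{d-2}{d-1}F_\ell(F_\ell-d+1)\quad(\ell\geq2).
\]
Hence for large $d$ we have $\omega_2=2td^2(1+O(1/d))$, and $\omega_2<\omega_\ell$ for $\ell=1$ and $\ell\geq3$.
\end{lem}

\begin{proof}
The upper bound comes from the trial function $x_1x_2$. Now let $u=RY_\ell$ with $\langle Y_\ell^2\rangle=1$. In a polar frame, the mixed block of $D^2u$ is $(R/r)'\nabla_SY_\ell$, and the tangential block is $r^{-2}R\,\nabla_S^2Y_\ell$ plus a multiple of the identity. By Bochner's formula, the trace-free part of $\nabla^2_SY_\ell$ has mean square
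\[
F_\ell^2-(d-2)F_\ell-\frac{F_\ell^2}{d-1}=\frac{d-2}{d-1}F_\ell(F_\ell-d+1).
\]
Therefore \eqref{eq:N} gives
\[
\langle N[u]\rangle\geq2tF_\ell\big((R/r)'\big)^2+t\,\frac{d-2}{d-1}F_\ell(F_\ell-d+1)\frac{R^2}{r^4},
\]
which proves the bound for $\ell\geq2$.

For $\ell=1$, write $R=rP$. Orthogonality to the zero modes means $\int_0^1Pr^{d+1}dr=0$. The lowest positive radial Neumann eigenvalue of the unit ball in $\RR^{d+2}$ is $j_{d/2+1,1}^2>d^2/4$. Thus $\int_0^1(P')^2r^{d-1}dr\geq\frac{d^2}4\int_0^1P^2r^{d+1}dr$, as required.
\end{proof}

Put $b=d/2$, let $j_n$ be the $n$th positive zero of $J_b$, and define
\[
\Theta(\omega)=\sum_{n\geq1}\frac{2\omega}{j_n^4-\omega}\quad(0<\omega<j_1^4),\qquad f_b(z)=\sum_{n\geq0}\frac{z^n}{n!\,b(b+1)\cdots(b+n-1)}.
\]
The function $\Theta$ increases from $0$ to $\infty$. Rayleigh's formula \cite[\S15.51]{Wa} gives $2\sum j_n^{-4}=(d+2)^{-2}(d+4)^{-1}$. Since $j_1>d/2$, for large $d$ and $\omega\leq3d^2$ we have
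\begin{equation}\label{eq:Theta}
\Theta(\omega)=\frac{\omega\,(1+O(d^{-2}))}{(d+2)^2(d+4)},\qquad\Theta'(\omega)\leq\frac C{d^3}.
\end{equation}

\begin{lem}\label{lem:radial}
The eigenvalue $\omega_0=k^4$ is the solution of $\Theta(\omega_0)=1+(d-1)\sigma$. With $z=k^2/4$, an eigenfunction is
\begin{equation}\label{eq:radial}
u=f_{b+1}(z)f_b(-zs)-f_{b+1}(-z)f_b(zs).
\end{equation}
\end{lem}

\begin{proof}
For radial functions, the boundary conditions on a sphere of radius $r$ are
\begin{equation}\label{eq:radBC}
(\Delta u)'=0,\qquad\Delta u=t(d-1)u'/r.
\end{equation}
Let $0<k<j_1$. The first condition at $r=1$ makes $u$ a multiple of
\[
r^{1-b}\big(I_b(k)J_{b-1}(kr)-J_b(k)I_{b-1}(kr)\big),
\]
which is a multiple of \eqref{eq:radial}. The second condition becomes $kJ_{b-1}(k)/J_b(k)+kI_{b-1}(k)/I_b(k)=2t(d-1)$. By \cite[\S15.41]{Wa}, the left side equals
\[
d-\sum_n\frac{2k^2}{j_n^2-k^2}+d+\sum_n\frac{2k^2}{j_n^2+k^2}=2d-2\Theta(k^4).\qedhere
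\]
\end{proof}

The eigenfunctions for $\omega_2$ have the form $G(s)H(x)$, where $H$ is any homogeneous harmonic quadratic and $G$ is entire.

\begin{lem}\label{lem:G}
For large $d$ we may normalize so that $G(1)=1$. Then $G^{(j)}=O(t)$ on $[0,2]$ for $1\leq j\leq4$, and
\[
|G'(1)|\leq\frac{Ct}{1+|\sigma|d},\qquad G\geq1-\frac Cd\quad\text{on }[0,1].
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:Lap}
\Delta(GH)=\big(2(d+4)G'+4sG''\big)H.
\end{equation}
Write $G=\sum c_ns^n$ and $M=|c_0|+|c_1|$, and set $a^2=\omega_2/(4d^2)=\frac t2(1+O(1/d))\leq1$. The eigenvalue equation reads
\[
(n+1)(n+2)c_{n+2}=\frac{d^2}{(d+4+2n)(d+6+2n)}\,a^2c_n.
\]
Hence $|c_n|\leq M/n!$. The fraction is $1+O((n+1)/d)$, so $G''=a^2G+O(tM/d)$ in $C^2[0,2]$. It follows that
\begin{equation}\label{eq:cosh}
G(s)=G(1)\cosh a(s-1)+G'(1)\frac{\sinh a(s-1)}a+O(tM/d)\quad\text{in }C^4[0,2].
\end{equation}
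In particular, $M\leq C(|G(1)|+|G'(1)|)$.

The first boundary condition in \eqref{eq:plate} is $2tG+(10+2\sigma(d-1))G'+4G''=0$ at $s=1$. Thus
\[
(10+2\sigma(d-1))\,G'(1)=-4tG(1)+O(tM/d).
\]
The coefficient on the left is at least $c(1+|\sigma|d)$. Therefore $M\leq C|G(1)|$, and we may take $G(1)=1$. The last display now gives the stated bound on $|G'(1)|$, together with $G'(1)\leq C/d$. The other claims follow from \eqref{eq:cosh}.
\end{proof}

\begin{prop}\label{prop:threshold}
For large $d$ there is a number $\sigma_d=-1/(d-1)+2/d^2+O(d^{-3})$ such that $\Lambda(\BB)=\omega_2$ when $\sigma\geq\sigma_d$, whereas $\omega_0<\omega_\ell$ for all $\ell\geq1$ when $\sigma<\sigma_d$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:nonradial} and \ref{lem:radial}, $\Lambda(\BB)=\min(\omega_0,\omega_2)$, and $\omega_0-\omega_2$ has the sign of
\[
\kappa(\sigma)=1+(d-1)\sigma-\Theta(\omega_2(\sigma)).
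\]
By \eqref{eq:Theta}, $\kappa$ is positive for $\sigma\geq0$ and negative near $-1/(d-1)$.

Let $\sigma\leq0$ and $u=GH$. Lemma \ref{lem:G} and \eqref{eq:Lap} give $\int_\BB(\Delta u)^2\leq Cd^2\int_\BB u^2$. Since $\int_\BB N[u]=\omega_2\int_\BB u^2$ and $t\geq1$, the same bound holds for $\int_\BB|D^2u|^2$. Using $u$ as a trial function for other values of $\sigma$, we see that $\omega_2$ has Lipschitz constant at most $Cd^2$ on $(-1/(d-1),0]$. By \eqref{eq:Theta}, $\kappa$ is strictly increasing there. Its zero satisfies $1+(d-1)\sigma_d=2/d+O(d^{-2})$.
\end{proof}

\section{Constructing the Trial Functions}
Let $V$ be the space of trace-free symmetric $d\times d$ matrices. Define $Y:\RR^d\to V$ by
\[
Y(x)=\beta\Big(x\otimes x-\frac sdI\Big),\qquad\beta=\sqrt{\frac d{d-1}}.
\]
Its components are harmonic quadratics, and $|Y|=s$. We collect the trial functions in a single map $U=g(s)Y(x)$, and put
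\[
F=|U|^2-\frac{N[U]}{\omega_2}.
\]

\begin{lem}\label{lem:trial}
For large $d$, the restriction of $G$ to $[0,1]$ has an extension $g\in C^2[0,\infty)$ with these properties.
\begin{enumerate}
\item $g=1$ on $[2,\infty)$, $|g-1|\leq C\min(|s-1|,1)$, and $N[U]\leq C\omega_2$.
\item $F$ depends only on $s$, with $\int_\BB F\,d\nu=0$ and $|F(1)|\leq1$.
\item $\operatorname{sign}(s-1)\,\big(F(s)-F(1)\big)\geq\frac14|s^2-1|$ for all $s\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For each component $H$ of $Y$,
\[
D^2(gH)=gD^2H+2g'(x\otimes DH+DH\otimes x+HI)+4g''H\,x\otimes x.
\]
Applying $\Delta$ twice to $|Y|^2=s^2$ gives $|DY|^2=2(d+2)s$ and $|D^2Y|^2=2d(d+2)$. With Euler's identity we obtain
\begin{align*}
|D^2U|^2={}&2d(d+2)g^2+16(d+2)sgg'+(20d+96)s^2(g')^2\\
&+16s^2gg''+80s^3g'g''+16s^4(g'')^2.
\end{align*}
Suppose that $g=O(1)$ and $g',g''=O(t)$ on $[0,2]$. Then this identity, \eqref{eq:Lap} and Lemma \ref{lem:nonradial} give
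\begin{equation}\label{eq:F}
F=(s^2-1)g^2-\frac{2\sigma}ts^2(g')^2+O(1/d)\quad\text{on }[0,2].
\end{equation}

First take $g=G$. By Lemma \ref{lem:G}, \eqref{eq:F} holds in $C^2[0,2]$, we have $|F''|\leq C$, and $|\sigma G'(1)|\leq Ct/d$. Consequently $F(1)=O(1/d)$ and $F'(1)=2+O(1/d)$. For a small absolute constant $h>0$ we thus have $F'\geq1$ on $[1-h,1+h]$, which gives property 3 there. On $[0,1-h]$, we use $G\geq1-C/d$ and $\sigma>-1/(d-1)$ to get $F\leq-(1-s^2)+C/d$. This gives property 3 on that interval for large $d$.

Now fix a smooth $\zeta:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\[
g(s)=1+\zeta\Big(\frac{s-1}h\Big)(G(s)-1).
\]
On $[1+h,1+2h]$ we have $|g-1|\leq Ch$ and $|g'|\leq C(|G'(1)|+th)$, with $C$ independent of $h$. Also $|g''|\leq C_ht$. So on this interval, for small $h$, \eqref{eq:F} gives
\[
F(s)-F(1)\geq\tfrac34(s^2-1)-Ch^2-C_h/d.
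\]
Since $s^2-1\geq2h$, property 3 follows on fixing $h$ small and then taking $d$ large. For $s\geq1+2h$ we have $g=1$ and $F=s^2-1+O(1/d)$, so property 3 holds there too.

The same formulas give property 1. Finally, $\int_\BB F\,d\nu=0$ because the components of $U$ are eigenfunctions on $\BB$.
\end{proof}

\section{Concentration Inequalities for Competing Domains}
In this section $d$ is large, and we assume
\begin{equation}\label{eq:H}
|\Omega|=|\BB|,\qquad\Lambda(\Omega)\geq\tfrac12\omega_2.
\end{equation}
We restrict $\nu$ to $\Omega$, where it is a probability measure. The first lemma removes the dependence on $\sigma$.

\begin{lem}\label{lem:H}
For every $v\in C^2(\RR^d)$, scalar or Hilbert space valued,
\[
\inf_{L\ \mathrm{affine}}\int_\Omega|v-L|^2\,d\nu\leq\frac C{d^2}\int_\Omega\big(|D^2v|^2+|\Delta v|^2\big)\,d\nu.
\]
\end{lem}

\begin{proof}
It suffices to treat scalar $v$. Let $w$ be the Newtonian potential with $\Delta w=1_\Omega\Delta v$. By the Fourier transform, $\|D^2w\|_{L^2(\RR^d)}=\|\Delta v\|_{L^2(\Omega)}$. The integral of the Newtonian kernel over a set of volume $|\BB|$ is at most its integral over $\BB$, which is $1/(2d-4)$. So the Schur test gives $\|w\|_{L^2(\Omega)}\leq\|\Delta v\|_{L^2(\Omega)}/(2d-4)$.

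The function $u=v-w\in H^2(\Omega)$ is harmonic, so $N[u]=t|D^2u|^2$. Since $\Lambda(\Omega)\geq td^2/2$, inequality \eqref{eq:var} gives $\inf_L\int_\Omega|u-L|^2\leq2d^{-2}\int_\Omega|D^2u|^2$. The triangle inequality finishes the proof.
\end{proof}

For $\varphi\in C^2(\RR^d)$, write
\[
\cE[\varphi]=1+d^{-2}\big(|D\varphi|^4+|D^2\varphi|^2+(\Delta\varphi)^2\big).
\]

\begin{lem}[Two-Set Inequality]\label{lem:twoset}
Let $\psi\in C^2(\RR^d)$ take values in $[0,1]$, and let $A_i=\{x\in\Omega:\psi=i\}$ for $i=0,1$. Then
\[
\min\{\nu(A_0),\nu(A_1)\}\leq C\int_{\Omega\cap\{0<\psi<1\}}\cE[\psi]\,d\nu+e^{-d}.
\]
\end{lem}

\begin{proof}
We will choose absolute constants $0<\lambda_2\leq\lambda_1\leq1$. Suppose that the minimum exceeds $e^{-d}$, and that the integral is at most $\lambda_2^2$ times the minimum. A contradiction will prove the lemma with $C=\lambda_2^{-2}$.

\smallskip\noindent\emph{Step 1: one set sees only half of the affine functions.}
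Choose a basis $L_0,\dots,L_d$ of the scalar affine functions that is orthonormal in $L^2(A_0\cup A_1)$ and orthogonal in $L^2(A_1)$. It is then orthogonal in $L^2(A_0)$ as well. Let $\mathcal I$ be the set of indices with $\int_{A_1}L_i^2>\int_{A_0}L_i^2$. After replacing $\psi$ by $1-\psi$ if necessary, we have $\#\mathcal I\leq(d+1)/2\leq3d/4$. For a vector-valued affine function $L=\sum v_iL_i$, put $L_{\mathcal I}=\sum_{i\in\mathcal I}v_iL_i$. Then
\begin{equation}\label{eq:half}
\int_{A_1}|L-L_{\mathcal I}|^2\,d\nu\leq\int_{A_0}|L|^2\,d\nu.
\end{equation}

\smallskip\noindent\emph{Step 2: plane waves.}
Let $\mathcal H$ be the complex $L^2$ space of standard Gaussian measure on $\RR^d$, regarded as a real Hilbert space. Define $\Phi_\lambda:\RR^d\to\mathcal H$ by $\Phi_\lambda(x)(\xi)=e^{i\sqrt\lambda\,\xi\cdot x}$. Then
\[
|\Phi_\lambda|=1,\qquad|D\Phi_\lambda|^2=\lambda d,\qquad|D^2\Phi_\lambda|^2=|\Delta\Phi_\lambda|^2=\lambda^2d(d+2).
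\]
Moreover, $|\Phi_\lambda(x)-\Phi_\lambda(y)|^2=2(1-e^{-\lambda|x-y|^2/2})$. Hence $\Phi_\lambda$ is $\sqrt\lambda$-Lipschitz, and
\begin{equation}\label{eq:inverse}
\lambda|x-y|^2\leq2|\Phi_\lambda(x)-\Phi_\lambda(y)|^2\quad\text{whenever }|\Phi_\lambda(x)-\Phi_\lambda(y)|\leq\tfrac12.
\end{equation}

Apply Lemma \ref{lem:H} to $\psi\Phi_\lambda$, with $\lambda\in\{\lambda_1,\lambda_2\}$. The derivatives of $\psi$ vanish almost everywhere on $A_0\cup A_1$, so we obtain an affine $L$ with
\[
\int_{A_1}|\Phi_\lambda-L|^2\,d\nu+\int_{A_0}|L|^2\,d\nu\leq C\lambda^2\nu(A_1)+C\int_{\Omega\cap\{0<\psi<1\}}\cE[\psi]\,d\nu\leq C\lambda^2\nu(A_1).
\]
By \eqref{eq:half}, $\int_{A_1}|\Phi_\lambda-L_{\mathcal I}|^2d\nu\leq C\lambda^2\nu(A_1)$. The values of $L_{\mathcal I}$ lie in a subspace of dimension at most $3d/4$. By Chebyshev's inequality, there are two such subspaces $\mathcal H_1,\mathcal H_2$ and a set $E\subset A_1$ with $\nu(E)\geq\frac12e^{-d}$ such that
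\[
\dist(\Phi_{\lambda_i}(x),\mathcal H_i)\leq C_1\lambda_i\qquad(x\in E,\ i=1,2).
\]
The constant $C_1\geq1$ does not depend on $\lambda_1$ or $\lambda_2$.

\smallskip\noindent\emph{Step 3: the set $E$ has too little volume.}
A ball of radius $R$ in $\RR^n$ can be covered by $(1+2R/\varepsilon)^n$ balls of radius $\varepsilon$. Take $\lambda_1=1/(8C_1)$, and cover the unit ball of $\mathcal H_1$ by at most $17^{3d/4}$ balls of radius $1/8$. Partition $E$ into cells according to which ball contains the projection of $\Phi_{\lambda_1}(x)$. The image of a cell under $\Phi_{\lambda_1}$ has diameter at most $1/2$. By \eqref{eq:inverse}, the cell has diameter at most $\lambda_1^{-1/2}$.

On each cell, the projection of $\Phi_{\lambda_2}$ onto $\mathcal H_2$ stays in a ball of radius $(\lambda_2/\lambda_1)^{1/2}$. Covering that ball by balls of radius $\lambda_2$ divides the cell into at most $(3(\lambda_1\lambda_2)^{-1/2})^{3d/4}$ subcells. The image of a subcell under $\Phi_{\lambda_2}$ has diameter at most $4C_1\lambda_2\leq1/2$. By \eqref{eq:inverse}, the subcell has diameter at most $6C_1\lambda_2^{1/2}$. Summing volumes,
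\[
\tfrac12e^{-d}\leq\big(51(\lambda_1\lambda_2)^{-1/2}\big)^{3d/4}\big(6C_1\lambda_2^{1/2}\big)^d=\big(C_2\lambda_2^{1/8}\big)^d,
\]
where $C_2$ does not depend on $\lambda_2$. This is false once $C_2\lambda_2^{1/8}\leq e^{-2}$.
\end{proof}

\begin{lem}\label{lem:moments}
Let $\varphi\in C^2(\RR^d)$ have median $0$ with respect to $\nu$. For integers $j\geq0$,
\begin{equation}\label{eq:levels}
\nu(\varphi\geq j+1)\leq C\int_{\{j<\varphi<j+1\}}\cE[\varphi]\,d\nu+e^{-d}.
\end{equation}
If also $|\varphi|\leq2d^4$, then $\|\varphi\|_{L^p(\nu)}\leq C\|\cE[\varphi]\|_{L^p(\nu)}$ for $p=2$ and $p=8$.
\end{lem}

\begin{proof}
Fix a smooth $\chi$ that equals $0$ on $(-\infty,0]$, increases strictly on $[0,1]$, and equals $1$ on $[1,\infty)$. The function $\psi=\chi(\varphi-j)$ satisfies $\cE[\psi]\leq C\cE[\varphi]$ and $\nu(A_1)\leq\frac12\leq\nu(A_0)$. So Lemma \ref{lem:twoset} gives \eqref{eq:levels}.

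Multiply \eqref{eq:levels} by $(j+2)^{p-1}$ and sum over $j\leq2d^4$. Doing the same for $-\varphi$, we find
\[
\int|\varphi|^p\,d\nu\leq C+C\int(1+|\varphi|)^{p-1}\cE[\varphi]\,d\nu+Cd^{4p}e^{-d}.
\]
H\"older's inequality and $\cE\geq1$ give the claim.
\end{proof}

We can now discard an exponentially small part of $\Omega$ and control linear and quadratic functions on the rest.

\begin{prop}\label{prop:core}
After a translation, there is a partition $\Omega=\Omega'\cup\Omega''$ such that
\begin{enumerate}
\item $\int_{\Omega'}x\,d\nu=0$, $\ m:=\nu(\Omega'')\leq Ce^{-cd}$, and $|x|\geq d/2$ on $\Omega''$;
\item $\|e\cdot x\|_{L^8(\Omega',\nu)}\leq Cd^{-1/2}$ for every unit vector $e$;
\item the mean $\overline Y$ of $Y$ over $\Omega'$ satisfies $|\overline Y|\leq Cd^{-1/2}$, and $\|A\cdot(Y-\overline Y)\|_{L^2(\Omega',\nu)}\leq C/d$ for every unit $A\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
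Let $y_i$ be a median of $x_i$. The functions $\varphi=\pm\sqrt d\,(x_i-y_i)$ have $\cE[\varphi]=2$. By \eqref{eq:levels}, the numbers $T_j=\nu(\varphi\geq j)$ satisfy $T_{j+1}\leq C(T_j-T_{j+1})+e^{-d}$, and so $T_j\leq e^{-cj}+e^{-d}$.

Set $\Omega'=\Omega\cap\{|x-y|<d\}$. A union bound gives $m\leq Ce^{-cd}$. The tail estimate also gives $\int_{\Omega'}|x_i-y_i|\,d\nu\leq Cd^{-1/2}$, so the centroid of $\Omega'$ lies within distance $C$ of $y$. Moving this centroid to the origin proves part 1.

Let $\eta$ be a standard radial cutoff, equal to $1$ for $|x-y|\leq d$ and to $0$ for $|x-y|\geq2d$. The function $\varphi=\sqrt d\,\eta\;e\cdot x$ has $\cE[\varphi]=2$ on $\Omega'$ and $\cE[\varphi]\leq d^C$ on $\Omega''$. Hence $\|\cE[\varphi]\|_{L^8(\nu)}\leq C$. Apply Lemma \ref{lem:moments} to $\varphi$ minus its median. Since $\varphi$ has mean zero on $\Omega'$, part 2 follows.

By part 2, the covariance matrix of $\Omega'$ has eigenvalues at most $C/d$, so $|\overline Y|\leq Cd^{-1/2}$. Finally, take $\varphi=d\,\eta\;x^TAx$. On $\Omega'$ this function is harmonic and $\cE[\varphi]=5+16d^2|Ax|^4$. If $A$ has eigenvalues $a_i$ and orthonormal eigenvectors $e_i$, then
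\[
\big\||Ax|^2\big\|_{L^4(\Omega',\nu)}\leq\sum_ia_i^2\|e_i\cdot x\|^2_{L^8(\Omega',\nu)}\leq\frac Cd.
\]
As before, $\Omega''$ contributes negligibly. Thus $\|\cE[\varphi]\|_{L^2(\nu)}\leq C$, and Lemma \ref{lem:moments} proves part 3.
\end{proof}

\section{Proof of the Isoperimetric Inequality}
We keep assumption \eqref{eq:H} and the partition from Proposition \ref{prop:core}. The measure $\nu$ is again defined on all of $\RR^d$, and $\|\cdot\|$ denotes the norm of $L^2(\Omega',\nu)$. Let
\[
L'(x)=Z+Tx,\qquad Z\in V,\quad T:\RR^d\to V\text{ linear},
\]
be the best affine approximation to $U$ in this norm. We must compare two quantities:
\[
X^2=\|L'\|^2,\qquad\cD=\int_{\Omega'\triangle\BB}|s^2-1|\,d\nu.
\]
The first is the loss from orthogonalization, and the second measures the gain from mass transplantation.

\begin{lem}\label{lem:crude}
We have $X^2\leq C/d$.
\end{lem}

\begin{proof}
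Let $L_0,\dots,L_d$ be an orthonormal basis of the scalar affine functions in $L^2(\Omega',\nu)$. Then $X^2=\sum_i|\int_{\Omega'}UL_i\,d\nu|^2$, and
\begin{equation}\label{eq:split}
\int_{\Omega'}UL_i\,d\nu=\int_{\Omega'}g\,(Y-\overline Y)L_i\,d\nu+\overline Y\int_{\Omega'}gL_i\,d\nu.
\end{equation}
Testing against unit matrices $A\in V$ and using Proposition \ref{prop:core}, we see that the first term has norm at most $C/d$. By Bessel's inequality, $X^2\leq C(d+1)/d^2+2|\overline Y|^2\|g\|^2\leq C/d$.
\end{proof}

This bound suffices when $\cD$ is a large multiple of $1/d$. The next two lemmas handle the other case. In them, constants and the meaning of ``large $d$'' may depend on $K$, which will be fixed as an absolute constant.

\begin{lem}\label{lem:coeff}
Suppose $\cD\leq K/d$. Then every $V$-valued affine function satisfies
\begin{equation}\label{eq:fat}
\|Z_1+T_1x\|^2\geq c\big(|Z_1|^2+|T_1|^2/d\big).
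\end{equation}
Moreover, $|Z|\leq CX$, $|T|\leq C\sqrt d\,X$, and $\|T\|_{\mathrm{op}}\leq Cd^{-1/2}$.
\end{lem}

\begin{proof}
The part of $\Omega'$ where $s\geq1+4K/d$ has measure at most $1/4$. The ratio of the volumes of the unit balls in $\RR^{d-1}$ and $\RR^d$ is at most $\sqrt d$. Hence, for a unit vector $e$,
\[
\nu\big(s\leq1+4K/d,\ |e\cdot x|\leq\varepsilon/\sqrt d\,\big)\leq2\varepsilon e^{2K}.
\]
Choose $\varepsilon=e^{-2K}/8$. Then $|e\cdot x|\geq\varepsilon/\sqrt d$ on a subset of $\Omega'$ of measure at least $1/4$, so $\|e\cdot x\|^2\geq c/d$. Since $\Omega'$ has centroid $0$, this proves \eqref{eq:fat} and the bounds on $|Z|$ and $|T|$.

Let $A\in V$ be a unit matrix. The function $(T^*A)\cdot x$ is the projection of $A\cdot U$ onto the linear functions. If $L_i$ in \eqref{eq:split} is linear, it has mean zero, and we may replace $g$ by $g-1$ in the last term. Hence
\[
\|(T^*A)\cdot x\|\leq C/d+Cd^{-1/2}\|g-1\|.
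\]
By Lemma \ref{lem:trial}, $\|g-1\|^2\leq C\big(\cD+\int_\BB(1-s^2)\,d\nu\big)\leq C/d$. So $\|(T^*A)\cdot x\|\leq C/d$, and $|T^*A|\leq Cd^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:fine}
If $\cD\leq K/d$ and $d$ is large, then $X^2\leq\cD/8$.
\end{lem}

\begin{proof}
We have $X^2=\int_{\Omega'}U\cdot L'\,d\nu$. Decompose
\[
Y\cdot Z=p_2(x),\qquad Y\cdot Tx=p_3(x)+s\,w\cdot x,
\]
where $p_2,p_3$ are homogeneous harmonic polynomials of degrees $2$ and $3$, and $w\in\RR^d$.

If $S$ is the full symmetrization of the $3$-tensor $T$, then $Y\cdot Tx=\beta S(x,x,x)$. Taking Laplacians gives $w_k=3\beta\sum_iS_{iik}/(d+2)$. Lemmas \ref{lem:crude} and \ref{lem:coeff} now give
\[
|w|\leq C|T|/\sqrt d\leq CX\leq Cd^{-1/2},\qquad|Z|+\|T\|_{\mathrm{op}}\leq Cd^{-1/2}.
\]
Thus, on the unit sphere, $p_2$ and $p_3$ have suprema and Lipschitz constants at most $Cd^{-1/2}$. The tensor of $p_3$ is the trace-free part of $\beta S$, so (S1) gives $\langle p_2^2\rangle+\langle p_3^2\rangle\leq CX^2/d^2$. By (S2) and (S3), the function $p=p_2+p_3$ on the sphere satisfies
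\begin{equation}\label{eq:p}
\langle p^4\rangle^{1/2}\leq CX^2/d^2,\qquad\langle e^{16d|p|}\rangle\leq C.
\end{equation}

Next write $U\cdot L'-w\cdot x=p(\theta)+q(x)$, where
\[
q=(gr^2-1)\,p_2(\theta)+(gr^3-1)\,p_3(\theta)+(gr^3-r)\,w\cdot\theta.
\]
Each radial coefficient is bounded in absolute value by $C|s^2-1|$, so $|q|\leq Cd^{-1/2}|s^2-1|$. The function $w\cdot x$ integrates to zero over $\Omega'$, while $p(\theta)$ and $q$ integrate to zero over $\BB$. Therefore
\[
X^2\leq\int_{\Omega'\triangle\BB}|p(\theta)|\,d\nu+\frac{C\cD}{\sqrt d}\leq\frac\cD{32}+\frac{C\cD}{\sqrt d}+\int_{\RR^d}\Big(|p(\theta)|-\frac{|s^2-1|}{32}\Big)_+d\nu.
\]
In polar coordinates, $d\nu$ is $d(r^d)$ times the uniform probability measure on the sphere. On each ray, the set $\{|r^4-1|<\gamma\}$ has $d(r^d)$-measure
\[
(1+\gamma)^{d/4}-(1-\gamma)_+^{d/4}\leq\tfrac12d\gamma\,e^{d\gamma/4}.
\]
Take $\gamma=32|p(\theta)|$. By Cauchy--Schwarz and \eqref{eq:p}, the last integral is at most $16d\,\langle p^2e^{8d|p|}\rangle\leq CX^2/d$. Hence
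\[
(1-C/d)X^2\leq\big(\tfrac1{32}+Cd^{-1/2}\big)\cD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
By scaling, assume $|\Omega|=|\BB|$. By Proposition \ref{prop:threshold}, it suffices to prove
\begin{equation}\label{eq:goal}
\big(1+c\,\cA(\Omega)^2/d\big)\Lambda(\Omega)\leq\omega_2.
\end{equation}
This is immediate if $\Lambda(\Omega)<\omega_2/2$, since $\cA\leq2$. So assume \eqref{eq:H}.

Let $L$ be the best affine approximation to $U$ on the whole of $\Omega$, and set
\[
\mathcal N=\frac1{\omega_2}\int_\Omega N[U]\,d\nu\leq C,\qquad\mathcal G=\int_\Omega|U-L|^2\,d\nu-\mathcal N.
\]
Since $\nu(\Omega')=1-m$, Lemma \ref{lem:trial} gives
\[
\int_{\Omega'}F\,d\nu=\int(1_{\Omega'}-1_\BB)\big(F-F(1)\big)\,d\nu-F(1)m\geq\frac\cD4-m.
\]
Also $\|U-L\|^2=\|U\|^2-X^2+\|L-L'\|^2$. Bounding $N[U]$ on $\Omega''$ by Lemma \ref{lem:trial}, we obtain an absolute constant $C_*$ with
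\begin{equation}\label{eq:G}
\mathcal G\geq\frac\cD4-X^2-C_*m+\mathcal R,\qquad\mathcal R=\|L-L'\|^2+\int_{\Omega''}|U-L|^2\,d\nu.
\end{equation}
By Lemma \ref{lem:crude} and Proposition \ref{prop:core}, we may fix an absolute $K$ such that $X^2+C_*m\leq K/(8d)$. We claim that $\mathcal G\geq\cD/8$. If $\cD\geq K/d$, this follows at once from \eqref{eq:G}.

Suppose $\cD<K/d$. By Lemma \ref{lem:fine}, we need only show $\mathcal R\geq C_*m$. This is clear unless $\|L-L'\|^2<C_*m\leq Ce^{-cd}$. In that case, \eqref{eq:fat} gives $|L-L'|\leq r$ on $\Omega''$. Lemma \ref{lem:coeff} gives $|L'|\leq r$ there as well. Since $|U|=r^2$ and $r\geq d/2$ on $\Omega''$, we get $|U-L|^2\geq(r^2-2r)^2\geq C_*$ on that set. The claim is proved.

Inequality \eqref{eq:var} now yields
\[
\Lambda(\Omega)\leq\omega_2\,\frac{\mathcal N}{\mathcal N+\mathcal G}\leq\frac{\omega_2}{1+c\cD}.
\]
Finally, let $\mu=\nu(\BB\setminus\Omega')\geq\cA(\Omega)/2$. Among subsets of $\BB$ of measure $\mu$, the integral of $1-s^2$ is smallest for an outer shell. Hence
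\[
\cD\geq\int_0^\mu\big(1-(1-v)^{4/d}\big)\,dv\geq\frac{2\mu^2}d\geq\frac{\cA(\Omega)^2}{2d},
\]
which proves \eqref{eq:goal}. A smooth domain with $\cA(\Omega)=0$ is a ball.
\end{proof}

\section{Spherical Shells and Sharpness of the Threshold}
Let $S_\varepsilon=\{\varepsilon<|x|<1\}$. In the next lemma, $d$ and $\sigma$ are fixed and $\varepsilon\to0$.

\begin{lem}\label{lem:hole}
Suppose that $\omega_0<\omega_\ell$ for all $\ell\geq1$. Let $u$ be the eigenfunction \eqref{eq:radial}, and put
\[
\mathcal T=u(0)^2-\frac4d\int_\BB u^2\,d\nu-\frac{d\,\Theta(\omega_0)}{\omega_0}\Big(\frac{\Delta u(0)}{t(d-1)}\Big)^2.
\]
If $\mathcal T>0$, then $\Lambda(S_\varepsilon)|S_\varepsilon|^{4/d}>\Lambda(\BB)|\BB|^{4/d}$ for small $\varepsilon$.
\end{lem}

\begin{proof}
Let $u_\varepsilon$ be a fundamental mode of $S_\varepsilon$ with a single angular degree, normalized by $\int_{S_\varepsilon}u_\varepsilon^2=\int_\BB u^2$. Using $u$ as a trial function gives $\limsup\Lambda(S_\varepsilon)\leq\omega_0$.

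On $\{\varepsilon<|x|<2\varepsilon\}$, subtract from $u_\varepsilon$ its best affine approximation, apply a rescaled fixed extension operator, and add the affine function back. This extends $u_\varepsilon$ to $\BB$ with bounded Hessian in $L^2$, and hence boundedly in $H^2(\BB)$. Any weak limit is orthogonal to the affine functions and has the same $L^2$ norm as $u$. By lower semicontinuity on each fixed shell, its Rayleigh quotient is at most $\liminf\Lambda(S_\varepsilon)$. The limit is therefore $\pm u$, and $\Lambda(S_\varepsilon)\to\omega_0$. Nonradial modes are orthogonal to $u$, so $u_\varepsilon$ is radial for small $\varepsilon$. We choose signs so that $u_\varepsilon\to u$ in $L^2$.

Put $v_\varepsilon=\Delta u_\varepsilon$ and $(p,q)=(u_\varepsilon(\varepsilon),v_\varepsilon(\varepsilon))$. By \eqref{eq:radBC}, $u_\varepsilon'(\varepsilon)=\varepsilon q/(t(d-1))$, and
\[
u_\varepsilon'(r)=\Big(\frac\varepsilon r\Big)^{d-1}u_\varepsilon'(\varepsilon)+\int_\varepsilon^r\Big(\frac\rho r\Big)^{d-1}v_\varepsilon\,d\rho,\qquad v_\varepsilon'(r)=\Lambda(S_\varepsilon)\int_\varepsilon^r\Big(\frac\rho r\Big)^{d-1}u_\varepsilon\,d\rho.
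\]
Let $f$ be the regular radial solution of $\Delta^2f=\omega_0f$ with $(f(0),\Delta f(0))=(p,q)$. Gronwall's inequality gives $|u_\varepsilon-f|=o(1)(|p|+|q|)$ uniformly on $[\varepsilon,1]$. The map $(p,q)\mapsto f|_{[1/2,1]}$ is linear and injective, so $(p,q)\to(u(0),\Delta u(0))$.

Now extend $u_\varepsilon$ into the hole by $p+u_\varepsilon'(\varepsilon)(r^2-\varepsilon^2)/(2\varepsilon)$. The extension is $C^1$ and radial, with mean $O(\varepsilon^d)$. Its energy density in the hole is $d\,\Theta(\omega_0)\,(u'_\varepsilon(\varepsilon)/\varepsilon)^2$, because $\Theta(\omega_0)=1+(d-1)\sigma$. Applying \eqref{eq:var} on $\BB$, we obtain
\[
\big(\Lambda(S_\varepsilon)-\omega_0\big)\int_\BB u^2\,d\nu\geq\varepsilon^d\left(\omega_0u(0)^2-d\,\Theta(\omega_0)\Big(\frac{\Delta u(0)}{t(d-1)}\Big)^2+o(1)\right).
\]
Since $(|S_\varepsilon|/|\BB|)^{4/d}=1-\frac4d\varepsilon^d+o(\varepsilon^d)$, the lemma follows.
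\end{proof}

For the two applications, note that \eqref{eq:radial} gives
\[
u(0)=f_{b+1}(z)-f_{b+1}(-z)\geq\frac{k^2}{d+2},\qquad\Delta u(0)=-k^2\big(f_{b+1}(z)+f_{b+1}(-z)\big).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Let $\sigma<\sigma_d$. By Proposition \ref{prop:threshold}, Lemma \ref{lem:hole} applies, and $k^4=\omega_0<\omega_2\leq3d^2$. Each of the four factors in \eqref{eq:radial} is then $1+O(k^2/d)$ on $\BB$. So $|u|\leq Ck^2/d$ and $|\Delta u(0)|\leq Ck^2$, with $C$ absolute. Using \eqref{eq:Theta} and $t\geq1$, we find
\[
\mathcal T\geq k^4\Big(\frac1{(d+2)^2}-\frac C{d^3}-\frac C{d^4}\Big)>0
\]
for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
Fix $d\geq3$ and let $\sigma\to-1/(d-1)$. Then $\omega_0\to0$ by Lemma \ref{lem:radial}, while the $\omega_\ell$ with $\ell\geq1$ stay uniformly away from zero by Lemma \ref{lem:nonradial}. So Lemma \ref{lem:hole} applies. In this limit,
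\[
\frac u{k^2}\to\frac1{d+2}-\frac sd,\qquad\frac{\Delta u(0)}{k^2}\to-2,\qquad t(d-1)\to d,\qquad\frac{\Theta(\omega_0)}{\omega_0}\to\frac1{(d+2)^2(d+4)}.
\]
The variance of $s$ on $\BB$ is $4d/((d+2)^2(d+4))$. Therefore
\[
\frac{\mathcal T}{k^4}\to\frac1{(d+2)^2}\Big(1-\frac{16}{d^2(d+4)}-\frac4{d(d+4)}\Big)=\frac{d^2-4}{d^2(d+2)^2}>0.\qedhere
\]
\end{proof}

\end{document}
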